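\documentclass[12pt]{article}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{property}{Property}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\LARGE Bounded Prefix Discrepancy for Positroids}

\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\bf Abstract.~~}
B\'erczi, Liu, Reis and Tarnawski conjecture that a fractional basis of a matroid on $\{1,\ldots,n\}$ can be rounded to a basis while changing every weighted prefix sum by at most a constant times the largest weight. They prove a bound of order $\log n$, and, for arbitrary nonnegative weights, a constant bound in the case of uniform matroids. We prove the conjecture for all positroids, taken in their defining order. The rounding preserves marginals, and hence any given cost. It allows weights of both signs and extends to integer polypositroids. The result is specific to a single weight vector: controlling prefix cardinalities as well can force an error of order $\sqrt{\log n}$. The conjecture for general matroids is not settled here.

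\section{Introduction}

This paper studies the rounding of a fractional selection from an ordered list of items. Item $i$ has a weight $w_i$ and is selected to the extent $x_i$. The feasible selections are the bases of a matroid, and $x$ is a convex combination of them. We seek a basis whose cumulative weight stays close to that of $x$ all along the list. It may help to think of the items as time slots and of $w_i$ as the amount of a resource consumed when slot $i$ is used.

B\'erczi, Liu, Reis and Tarnawski \cite{BLRT} conjecture that an error of $O(\max_i w_i)$ is always achievable. They obtain $O(\log n)\cdot\max_iw_i$ in general, and they confirm the conjecture when the weights are binary and when the matroid is uniform.

Our main result confirms the conjecture, for arbitrary real weights, whenever the feasible selections are described by bounds on the numbers of items taken from intervals of the list. The matroids with this property are the {\em positroids}. They include uniform matroids, lattice path matroids, partition matroids whose classes do not cross, and the matroids of scheduling problems with time windows. This falls short of the full conjecture. In particular, our bound is not constant for partition matroids whose classes cross arbitrarily.

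The closest earlier result is due to Traub, Vargas Koch and Zenklusen \cite{TVZ}, who treat noncrossing partition matroids in which all items of a class have the same weight. In that case a class contributes no error once the list has moved past it. With general weights it does, and these residual errors must be kept from accumulating. Our proof turns them to advantage. Wherever a trial rounding builds up a large error, we detach the part responsible for it, and then use that part, in one of its two orientations, to cancel errors arising elsewhere.

We also show that the result has no counterpart for two weight vectors, even when one of them is constant. Thus there are positroids for which every basis that tracks the weighted prefix sums is far from tracking the unweighted ones. We close with applications to scheduling, to planar networks, and to direct sums with few crossings.

\section{Theory}

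Let $E=\{1,\ldots,n\}$, with unit vectors $e_1,\ldots,e_n$. For $x\in\mathbb R^E$ and $S\subseteq E$, write $x(S)=\sum_{i\in S}x_i$. For $w,v\in\mathbb R^E$, the {\em prefix discrepancy} of $v$ is
\[
\|v\|_w=\max_{0\le t\le n}\Big|\sum_{i\le t}w_iv_i\Big|.
\]
An {\em arc} is an interval of $E$ or the complement of one. Throughout, $f:2^E\to\mathbb Z$ is a submodular function with $f(\emptyset)=0$, and
\[
B(f)=\{x\in\mathbb R^E: x(E)=f(E),\ x(S)\le f(S)\text{ for all }S\subseteq E\}
\]
is its base polytope. The vertices of $B(f)$ are integral (Edmonds \cite{Edmonds}). If $f$ is the rank function of a matroid, the integer points of $B(f)$ are the incidence vectors of the bases.

\subsection{Cyclic Submodular Functions}

\subsubsection{Definition}

\begin{definition}[{\bf Cyclic function}]\label{def:cyclic}
The function $f$ is {\em cyclic} if
\[
B(f)=\{x\in\mathbb R^E: x(E)=f(E),\ x(I)\le f(I)\text{ for all arcs }I\}.
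\]
\end{definition}

\noindent Since $f(I)$ is the maximum of $x(I)$ over $B(f)$, it is enough that $B(f)$ have some description by the equality $x(E)=f(E)$ together with upper and lower bounds on sums over intervals.

\subsubsection{Properties}

\begin{property}{\bf The matroids with cyclic rank function are the positroids.}\label{pty:positroid}
A positroid is a matroid on $E$ represented by a real matrix of full row rank whose maximal minors are all nonnegative. A matroid is a positroid if and only if its base polytope is cut out by the rank equality and inequalities on arcs (Ardila, Rinc\'on and Williams \cite{ARW}, Lam and Postnikov \cite{LP}). The polytopes of Definition~\ref{def:cyclic} are the integer polypositroids of \cite{LP}. Our proofs use only Definition~\ref{def:cyclic}.\hfill$\blacksquare$
\end{property}

Say that disjoint sets $C,C'\subseteq E$ {\em cross} if there are $i<j<i'<j'$ with $i,i'$ in one of them and $j,j'$ in the other. Given $x\in B(f)$, call $S$ {\em tight} if $x(S)=f(S)$. By submodularity, unions and intersections of tight sets are tight. Fix a maximal chain
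\[
\emptyset=T_0\subset T_1\subset\cdots\subset T_m=E
\]
of tight sets, and call the sets $C_h=T_h\setminus T_{h-1}$ the {\em cells} of $x$.

\begin{property}{\bf For a cyclic function, cells do not cross.}\label{pty:cells}
First, every tight set $S$ is a union of cells. Indeed, $T_{h-1}\cup(S\cap T_h)$ is tight, so by maximality of the chain it equals $T_{h-1}$ or $T_h$.

Next, if $i$ and $j$ lie in different cells, some tight arc contains exactly one of them. Otherwise both points $x\pm\varepsilon(e_i-e_j)$ would satisfy all the arc inequalities for small $\varepsilon>0$, and so would belong to $B(f)$. But one of them violates the inequality of a set $T_h$ separating $i$ from $j$.

Now suppose that $i<j<i'<j'$, with $i,i'$ in one cell and $j,j'$ in another. A tight arc separating $i$ from $j$ contains one of the sets $\{i,i'\}$ and $\{j,j'\}$ and misses the other. No arc can do so.\hfill$\blacksquare$
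\end{property}

\subsection{Noncrossing Pairings}

\subsubsection{Definition}

\begin{definition}[{\bf Noncrossing pairing}]
A {\em pairing} is a family $(l_j,r_j)_{j\in J}$ of disjoint pairs of elements of $E$, with $l_j<r_j$. It is {\em noncrossing} if any two of the intervals $[l_j,r_j]$ are nested or disjoint. For signs $s\in\{-1,1\}^J$, we write
\[
v(s)=\sum_{j\in J}s_j\,(e_{l_j}-e_{r_j}).
\]
\end{definition}

\subsubsection{Properties}

Noncrossing pairings allow us to remove one binary digit from a point of $B(f)$, with complete freedom in the choice of signs.

\begin{lemma}\label{lem:pairing}
Let $f$ be cyclic, let $k\ge1$, and let $x\in B(f)\cap2^{-k}\mathbb Z^E$. There is a noncrossing pairing such that
\[
x+2^{-k}v(s)\in B(f)\cap 2^{-(k-1)}\mathbb Z^E\qquad\text{for all signs }s.
\]
\end{lemma}

\paragraph{Proof}
Let $O$ be the set of $i$ for which $2^kx_i$ is odd, and put $g(S)=2^k(f(S)-x(S))$. The function $g$ is submodular, takes nonnegative integer values, vanishes exactly on the tight sets, and satisfies
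\begin{equation}\label{eq:parity}
g(S)\equiv|O\cap S|\pmod 2.
\end{equation}
It follows that each cell $C_h$ contains an even number of elements of $O$. Pair the first of them with the second, the third with the fourth, and so on. The pairs from one cell span disjoint intervals, and pairs from different cells do not cross by Property~\ref{pty:cells}. We thus have a noncrossing pairing of $O$.

For any $s$, the point $x+2^{-k}v(s)$ lies in $2^{-(k-1)}\mathbb Z^E$ and has coordinate sum $f(E)$. Fix an arc $I$, and let $d_h$ be the number of pairs from $C_h$ with exactly one element in $I$. Since $v(s)(I)\le\sum_hd_h$, it remains to show that $\sum_hd_h\le g(I)$.

Let $S_h=T_{h-1}\cup(I\cap C_h)$. Submodularity, applied to $I\cap T_h$ and $T_{h-1}$, gives $g(I\cap T_h)\ge g(I\cap T_{h-1})+g(S_h)$. Summing over $h$,
\begin{equation}\label{eq:chain}
g(I)\ge\sum_hg(S_h).
\end{equation}
Membership in $I$ changes at most twice along $1,\ldots,n$, and the pairs from $C_h$ span disjoint intervals, so $d_h\le2$. If $d_h\ge1$, then $S_h$ lies strictly between $T_{h-1}$ and $T_h$, and hence $g(S_h)\ge1$. By \eqref{eq:parity}, $g(S_h)\equiv|O\cap I\cap C_h|\equiv d_h\pmod2$. These three facts give $g(S_h)\ge d_h$, and \eqref{eq:chain} completes the proof.\hfill$\blacksquare$

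\subsection{Rounding Theorems}

The main step is to choose the signs.

\begin{theorem}\label{thm:signs}
For every noncrossing pairing and every $w\in[-1,1]^E$, there are signs $s$ with $\|v(s)\|_w\le106$.
\end{theorem}

\noindent The proof uses the theorem of B\'ar\'any and Grinberg \cite{BG}: any finite sequence of vectors in the unit ball of a norm on $\mathbb R^d$ can be given signs so that all its partial sums have norm at most $2d$. It also makes repeated use of the following {\em greedy choice}. Given reals $h$ and $a$, one of $h+a$ and $h-a$ has absolute value $\big||h|-|a|\big|\le\max\{|h|,|a|\}$.

\paragraph{Proof}
We refer to the positions $0,\ldots,n$ as times. Put $a_j=w_{l_j}$ and $b_j=w_{r_j}$. For $U\subseteq J$ and signs $s$, let
\[
F^s_U(t)=\sum_{j\in U}s_j\big(a_j\mathbf 1_{\{l_j\le t\}}-b_j\mathbf 1_{\{r_j\le t\}}\big),
\qquad \|F^s_U\|=\max_t|F^s_U(t)|.
\]
Each such function starts at zero and changes by at most one at each time. We must arrange that $\|F^s_J\|\le106$.

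Nesting makes $J$ a forest, in which the parent of a pair is the innermost pair enclosing it. Let $J_c$ consist of $c$ and its descendants.

\medskip
\noindent{\sc Step 1: Trial signs.} Going down from the roots and making the greedy choice at each node, we find signs $\sigma$ for which the sum of $\sigma_ja_j$ along any downward path starting at a root lies in $[-1,1]$. The sum along any downward path then lies in $[-2,2]$.

For $t\le r_c$, let $P(c,t)$ be the set of proper descendants $j$ of $c$ with $r_j\le t$. We claim that
\begin{equation}\label{eq:open}
\big|F^\sigma_{J_c\setminus P(c,t)}(u)\big|\le2\qquad\text{for all }u\le t.
\end{equation}
Suppose first that $u<r_c$. No pair of $J_c\setminus P(c,t)$ has ended by time $u$. The intervals of those that have begun all contain $t$, so these pairs, if there are any, form a downward path from $c$. This gives \eqref{eq:open}. If $u=r_c$, then $t=r_c$ and $J_c\setminus P(c,t)=\{c\}$, and the left side of \eqref{eq:open} is $|a_c-b_c|\le2$.

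\medskip
\noindent{\sc Step 2: Detaching large errors.} Call $c$ {\em light} if $\|F^\sigma_{J_j}\|\le14$ for all $j\in J_c$, and {\em heavy} otherwise. Descendants of light nodes are light, and ancestors of heavy nodes are heavy. Let $H$ be the set of heavy nodes. A {\em heavy leaf} is a heavy node with no heavy child.

If $i$ is a heavy leaf, then $\|F^\sigma_{J_i}\|>14$. Let $t_i\le r_i$ be the first time at which $|F^\sigma_{J_i}|$ exceeds $14$, and put $P_i=P(i,t_i)$. Up to time $t_i$ we have $|F^\sigma_{J_i}|\le15$, and from time $t_i$ on the function $F^\sigma_{P_i}$ is constant. Hence \eqref{eq:open} gives
\begin{equation}\label{eq:absorber}
\|F^\sigma_{P_i}\|\le17\qquad\text{and}\qquad|F^\sigma_{P_i}(n)|>12.
\end{equation}
Let $P$ be the union of the sets $P_i$, and let $L=J\setminus(H\cup P)$. We choose the final signs separately on $L$ and on $H\cup P$.

\medskip
\noindent{\sc Step 3: Signs on $L$.} Let $c$ range over the light nodes that have no light parent. Their intervals $[l_c,r_c]$ are disjoint, and the sets $U_c=J_c\setminus P$ partition $L$. We claim that $\|F^\sigma_{U_c}\|\le30$.

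This is clear if $J_c$ misses $P$. If $J_c$ meets $P_i$, then $c$ is a child of $i$. If $r_c\le t_i$, then $U_c$ is empty. Otherwise $U_c=J_c\setminus P(c,t_i)$. For $u\le t_i$, \eqref{eq:open} then gives $|F^\sigma_{U_c}(u)|\le2$, while for $u>t_i$,
\[
|F^\sigma_{U_c}(u)|=\big|F^\sigma_{U_c}(t_i)+F^\sigma_{J_c}(u)-F^\sigma_{J_c}(t_i)\big|\le2+14+14.
\]
This proves the claim.

Go through the sets $U_c$ from left to right, and put $s=\sigma$ or $s=-\sigma$ on each according to the greedy choice. Then $|F_L^s|\le30$ at the end of each interval $[l_c,r_c]$, and so
\begin{equation}\label{eq:light}
\|F^s_L\|\le60.
\end{equation}

\medskip
\noindent{\sc Step 4: Signs on $H$.} Partition $H$ into {\em strands}, the maximal downward paths of heavy nodes in which every node except the last has exactly one heavy child. On a strand $j_1,\ldots,j_p$, apply the theorem of B\'ar\'any and Grinberg to the vectors $(a_{j_1},b_{j_1}),\ldots,(a_{j_p},b_{j_p})$ in the maximum norm. This gives signs for which all partial sums lie in $[-4,4]^2$. We remain free to reverse all the signs of a strand.

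List the endpoints of the heavy pairs in increasing order. The endpoints of a strand occupy two blocks of consecutive entries of this list, namely a {\em left block} $l_{j_1},\ldots,l_{j_p}$ and a {\em right block} $r_{j_p},\ldots,r_{j_1}$. A whole block changes $F_H^s$ by at most $4$ in absolute value, and an initial segment of a block changes it by at most $8$.

Call a left block {\em free} if it comes directly after another left block, and call a right block {\em free} if it comes directly before another right block. In the first case $j_1$ is the first heavy child of its parent, and in the second it is the last. If both cases held, $j_1$ would be the only heavy child of its parent, contrary to the maximality of the strand. Hence each strand has at most one free block.

A left endpoint is directly followed in the list by a right endpoint exactly when the two form a heavy leaf. Cut the list at all these places, and call the pieces {\em passages}. A passage consists of some right blocks followed by some left blocks, so at most two of its blocks are not free.

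Within each passage, go through the free blocks from left to right. Orient their strands by the greedy choice, so that the running sum of the changes due to these blocks stays in $[-4,4]$. No strand is oriented twice. Orient the remaining strands arbitrarily. Then
\begin{equation}\label{eq:passage}
\begin{array}{l}
\text{a whole passage changes $F^s_H$ by at most $12$, and}\\
\text{an initial segment of a passage changes it by at most $20$.}
\end{array}
\end{equation}

\medskip
\noindent{\sc Step 5: Signs on $P$.} The endpoints of $P_i$ lie strictly between $l_i$ and $r_i$. The passages and the sets $P_i$ therefore alternate in time. Go through the sets $P_i$ from left to right, and put $s=\sigma$ or $s=-\sigma$ on each according to the greedy choice for $F^s_{H\cup P}$.

We show by induction that $|F^s_{H\cup P}|\le17$ just before each passage. This is true of the first. If it is true of some passage, then by \eqref{eq:passage} the value $h$ at the end of that passage has $|h|\le29$. By \eqref{eq:absorber}, the next set $P_i$ contributes an amount whose absolute value $N$ lies in $(12,17]$. The greedy choice leaves the absolute value $\big||h|-N\big|\le17$, as required.

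It follows that $|F^s_{H\cup P}|$ is at most $17+20$ during a passage and at most $29+17$ between passages. Together with \eqref{eq:light}, this gives $\|F^s_J\|\le46+60=106$.\hfill$\blacksquare$

\bigskip

The rounding theorem now follows by removing binary digits one at a time, a device of Lov\'asz, Spencer and Vesztergombi \cite{LSV}.

\begin{theorem}\label{thm:main}
Let $f$ be cyclic, $x\in B(f)$ and $w\in\mathbb R^E$. There is a random integer point $z\in B(f)$ with $\mathbb E[z]=x$ such that, with probability one,
\[
\|z-x\|_w\le106\max_i|w_i|.
\]
\end{theorem}

\paragraph{Proof}
We may assume that $\max_i|w_i|=1$. Suppose first that $x\in2^{-K}\mathbb Z^E$, and put $x^K=x$. For $k=K,\ldots,1$, take the pairing that Lemma~\ref{lem:pairing} associates with $x^k$ and the signs $s$ that Theorem~\ref{thm:signs} associates with this pairing. Let
\[
x^{k-1}=x^k\pm2^{-k}v(s),
\]
with the sign chosen by a fair coin. Then $z=x^0$ is an integer point of $B(f)$ with mean $x$, and $\|z-x\|_w\le106\sum_{k\ge1}2^{-k}=106$.

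A general $x$ is a convex combination of the integral vertices of $B(f)$. Approximating the coefficients by dyadic ones gives dyadic points $y^1,y^2,\ldots$ of $B(f)$ converging to $x$. The corresponding distributions live on the finite set $B(f)\cap\mathbb Z^E$, so a subsequence of them converges. The limit has mean $x$. Any $z$ in its support satisfies $\|z-y^\nu\|_w\le106$ for infinitely many $\nu$, and hence $\|z-x\|_w\le106$.\hfill$\blacksquare$

\begin{corollary}\label{cor:positroid}
Let $x$ be a fractional basis of a positroid on $E$, and let $w,c\in\mathbb R^E$. There is a basis $Z$ with $c(Z)\le c^\top x$ and
\[
\Big|\sum_{i\in Z,\ i\le t}w_i-\sum_{i\le t}w_ix_i\Big|\le106\max_i|w_i|\qquad\text{for all }t.
\]
\end{corollary}

\paragraph{Proof}
By Property~\ref{pty:positroid}, Theorem~\ref{thm:main} applies. The random basis has expected cost $c^\top x$, so one of its realizations costs no more than this.\hfill$\blacksquare$

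\begin{remark}[{\bf Computation}]
By the argument for Property~\ref{pty:cells}, two elements share a cell exactly when no tight arc separates them. The construction therefore needs only the $O(n^2)$ values of $f$ on arcs. The signs of B\'ar\'any and Grinberg are found by linear algebra, and the other choices are greedy. For $x\in2^{-K}\mathbb Z^E$, the point $z$ can thus be sampled with a number of arithmetic operations polynomial in $n$ and $K$. We have not tried to optimize the constant.
\end{remark}

\section{Connections with Existing Results}

\subsection{B\'erczi, Liu, Reis and Tarnawski's Conjecture}

The conjecture on prefix-constrained bases in \cite{BLRT} asks for the inequality of Corollary~\ref{cor:positroid}, with some universal constant, for all matroids on $E$ and all nonnegative weights. Its cost-augmented version adds the requirement $c(Z)\le c^\top x$. Corollary~\ref{cor:positroid} proves both versions for positroids, replacing the bound $O(\log n)$ of \cite{BLRT} by a constant. For uniform matroids, and for binary weights, their constant of one is better than ours.

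The order is part of our hypothesis. Every partition matroid is a positroid in some order, and \cite{BLRT} shows that the general conjecture implies the conjecture of Bansal, Rohwedder and Svensson \cite{BRS} on prefix-constrained generalized assignment. Our results do not give this consequence, since the classes that represent the jobs may cross arbitrarily.

\subsection{Traub, Vargas Koch and Zenklusen's Selection Theorem}

In their work on unsplittable flows in planar graphs, Traub, Vargas Koch and Zenklusen \cite{TVZ} select one element from each class of a noncrossing partition, where the weight of an element is the demand of its class. They obtain discrepancy of the order of the largest demand, with much smaller constants than ours, and they also handle costs.

For pairs, this is the case $a_j=b_j$. Only the pairs enclosing a given time then contribute to the error at that time, and the trial signs of Step~1 already prove Theorem~\ref{thm:signs}. Steps~2--5 are what allow the weights to vary within a class. Lemma~\ref{lem:pairing} is what carries the result from partitions to positroids.

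\subsection{B\'ar\'any and Grinberg's Theorem}

The theorem of B\'ar\'any and Grinberg gives a bound independent of the length of the sequence in every fixed dimension. One might accordingly expect Theorem~\ref{thm:main} to hold for any fixed number of weight vectors at once. It fails already for two. Let $\mathbf 1$ denote the all-ones vector. Appendix~\ref{app:lower} proves:

\begin{theorem}\label{thm:lower}
For infinitely many $n$, there are a positroid on $E$, a fractional basis $x$ and weights $w\in[0,1]^E$ such that the incidence vector $z$ of every basis satisfies
\[
\max\big\{\|z-x\|_{\mathbf 1},\ \|z-x\|_w\big\}>\tfrac16\sqrt{\log_2n}.
\]
\end{theorem}

\noindent The construction lays out the strategy of an adaptive adversary on a binary tree. This idea is taken from the lower bound of Bansal, Jiang, Meka, Singla and Sinha \cite{BJMSS} for vector balancing on trees.

For binary weights, \cite{BLRT} finds in every matroid a basis with prefix discrepancy at most one. In particular, there is always a basis with $\|z-x\|_{\mathbf 1}\le1$. Theorem~\ref{thm:lower} shows that the weighted conjecture cannot be proved by searching among such bases, or among those with $\|z-x\|_{\mathbf 1}$ bounded by any constant.

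\section{Applications}

\subsection{Scheduling with Time Windows}

Let $E$ be a set of time slots. Each of $m$ jobs needs one slot from a given interval, its window, and no slot can serve two jobs. The feasible sets of $m$ slots, assuming there are any, are the bases of a transversal matroid.

Let $m(I)$ be the number of jobs whose window lies in the interval $I$. A union of windows is a disjoint union of intervals, so by Hall's theorem a set $Z$ of $m$ slots is feasible if and only if $|Z\cap I|\ge m(I)$ for every interval $I$. Interval matrices are totally unimodular. The base polytope is therefore
\[
\{x\in[0,1]^E: x(E)=m,\ x(I)\ge m(I)\text{ for all intervals }I\},
\]
and the rank function is cyclic.

Suppose that using slot $i$ consumes $w_i$ units of a resource. By Theorem~\ref{thm:main}, the utilization rates of any fractional schedule can be implemented by a lottery over feasible schedules. In every realization and at every date, cumulative consumption is within $106\max_i|w_i|$ of the fractional plan.

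\subsection{Planar Networks}

Consider a weakly connected digraph with vertex set $V$ and nonnegative integer capacities, drawn in a disc without crossings. Let the terminals $1,\ldots,n$ lie on the boundary of the disc, in this order. Call $x\in\mathbb R^E$ {\em routable} if some flow respecting the capacities has net outflow $x_i$ at each terminal $i$ and zero at all other vertices.

\begin{corollary}
For every routable $x$ and every $w\in\mathbb R^E$, there is a random integer vector $z$ with mean $x$ that is always routable by an integral flow and always satisfies $\|z-x\|_w\le106\max_i|w_i|$.
\end{corollary}

\paragraph{Proof}
Let $\kappa(X)$ be the capacity leaving $X\subseteq V$. By the max-flow min-cut theorem, $x$ is routable if and only if $x(E)=0$ and $x(X\cap E)\le\kappa(X)$ for all $X$, and integer routable vectors have integral flows. The routable vectors thus form the polytope $B(f)$ for the submodular function $f(S)=\min\{\kappa(X):X\cap E=S\}$.

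The inequality for $X$ is the sum of the inequalities for its connected components. If $X$ is connected and $V\setminus X$ has components $Y_1,\ldots,Y_p$, then, given $x(E)=0$, the inequality for $X$ is the sum of those for the connected sets $V\setminus Y_j$. We therefore need only the sets $X$ for which both $X$ and $V\setminus X$ are connected. By planarity, the terminals of two such sets do not cross, so $X\cap E$ is an arc. Hence $f$ is cyclic, and Theorem~\ref{thm:main} applies.\hfill$\blacksquare$

\subsection{Direct Sums with Few Crossings}

The method also reaches some matroids that are not positroids in the given order. Let $E$ be partitioned into sets $E_1,\ldots,E_p$. Let $f_h$ be a cyclic function on $E_h$, with the order inherited from $E$, and put $f(S)=\sum_hf_h(S\cap E_h)$. The rank function of every partition matroid has this form.

\begin{corollary}\label{cor:crossing}
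Suppose that no $\omega+1$ of the sets $E_h$ cross pairwise, where $\omega\ge2$. Then the conclusion of Theorem~\ref{thm:main} holds for $f$, with $106$ replaced by $O(\omega\log\omega)$.
\end{corollary}

\paragraph{Proof}
At each stage of the proof of Theorem~\ref{thm:main}, apply Lemma~\ref{lem:pairing} to each summand. Pairs from one summand do not cross, so no $\omega+1$ of the resulting pairs cross pairwise. The graph joining crossing pairs is thus a circle graph with clique number at most $\omega$. Such a graph has chromatic number $O(\omega\log\omega)$ (Davies \cite{Davies}). Each color class is a noncrossing pairing. Apply Theorem~\ref{thm:signs} to each class, and add the errors. The rest of the proof is unchanged.\hfill$\blacksquare$

\section{Conclusion}

When the constraints of a matroid concern intervals of the ground set, a fractional basis can be rounded without bias and with bounded weighted prefix discrepancy. This holds for one weight vector and fails for two.

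Two questions are left open. The first is the conjecture of \cite{BLRT} for general matroids. For partition matroids, Corollary~\ref{cor:crossing} shows that a family of counterexamples would need arbitrarily many pairwise crossing classes. The second is the exact order of growth for two weight vectors on a positroid, for which Theorem~\ref{thm:lower} gives a lower bound.

\appendix

\section{Appendix}

\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}

Fix an integer $q\ge1$ and let $h=7q^2+1$. The strings $\alpha$ over $\{-1,1\}$ of length less than $h$ form a binary tree. A depth-first traversal assigns to each string an entry time $l_\alpha$ and an exit time $r_\alpha$. These form a noncrossing pairing of $E$, with $n=2(2^h-1)$.

Take the partition matroid whose bases contain one element of each pair, and let $x=\frac12\mathbf 1$. This matroid is a positroid. Indeed, its base polytope is given by the bounds $0\le y_i\le1$ and the equations $y_{l_\alpha}+y_{r_\alpha}=1$. By induction from the leaves, these equations are equivalent to
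\[
y([l_\alpha,r_\alpha])=\tfrac12(r_\alpha-l_\alpha+1)\qquad\text{for all }\alpha.
\]
Let $N(\alpha)$ be the sum of the entries of $\alpha$, and let $u_\alpha$ be the point of $[-1,1]$ closest to $N(\alpha)/q$. Give both $l_\alpha$ and $r_\alpha$ the weight $(1+u_\alpha)/2$.

Let $z$ be the incidence vector of a basis. Put $s_\alpha=1$ if the basis contains $l_\alpha$, and $s_\alpha=-1$ otherwise. Let $\alpha_0$ be the empty string, and for $0\le i<h$ obtain $\alpha_{i+1}$ by appending $s_{\alpha_i}$ to $\alpha_i$. Write
\[
N_i=N(\alpha_i)=\sum_{j<i}s_{\alpha_j},\qquad W_i=\sum_{j<i}s_{\alpha_j}u_{\alpha_j}.
\]
A pair that has ended contributes nothing to either prefix error. For $1\le i\le h$, the pairs that have begun but not ended at time $l_{\alpha_{i-1}}$ are $\alpha_0,\ldots,\alpha_{i-1}$. At that time the unweighted prefix error is therefore $N_i/2$, and the weighted one is $(N_i+W_i)/4$.

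Suppose that both discrepancies are at most $q/2$. Then $|N_i|\le q$ and $|N_i+W_i|\le2q$ for all $i\le h$, so $|W_h|\le3q$. Moreover, $u_{\alpha_i}=N_i/q$ for $i<h$, and hence
\[
N_{i+1}^2-N_i^2=2s_{\alpha_i}N_i+1=2q\,(W_{i+1}-W_i)+1.
\]
Summing over $i$ gives $h=N_h^2-2qW_h\le7q^2$, a contradiction. One of the two discrepancies thus exceeds $q/2$. Since $\log_2n<h+1\le9q^2$, it exceeds $\frac16\sqrt{\log_2n}$.\hfill$\blacksquare$

\end{document}
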